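\documentclass[11pt]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\segment}[2]{\subsection{#2}\label{#1}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZS}{\ZZ[S^{-1}]}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hf}{\mathrm{H}^1_{\mathrm{f}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\gcr}{\gamma^{\mathrm{cr}}}
\newcommand{\gH}{\gamma^{H}}
\newcommand{\uu}{\mathfrak{u}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
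\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A symmetry in depth two]{A $\GL_2$-symmetry in Chabauty--Kim theory\\ for the thrice punctured line in depth two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h_2$ be Kim's unipotent $p$-adic Hodge morphism in depth two for $\PP^1\setminus\{0,1,\infty\}$ over $\ZS$. Dan-Cohen and Wewers used mixed Tate motives to show that the third coordinate of $h_2$ is a bilinear form, and to express its coefficients through $p$-adic logarithms and dilogarithms. We give a short proof of their theorem, directly from the definition of $h_2$. The group $\GL_2(\QQ_p)$ acts on the depth two fundamental group, commuting with the Galois action. This makes $h_2$ equivariant, and equivariance forces bilinearity. The coefficients then follow from one identity obtained by division with remainder.
\end{abstract}

\maketitle

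%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\segment{intro}{}
Fix a finite set $S$ of primes and a prime $p\notin S$, and put $X=\PP^1\setminus\{0,1,\infty\}$. Kim's method \cite{Kim1,Kim2} locates the $S$-integral points of $X$ among its $p$-adic points by means of commutative squares
\[
\xymatrix{
X(\ZS) \ar[r] \ar[d]_\kappa & X(\ZZ_p) \ar[d]^\alpha \\
\Sel_n(\QQ_p) \ar[r]_{h_n} & \Alb_n(\QQ_p),
}
\]
one for each depth $n$. The \emph{unipotent $p$-adic Hodge morphism} $h_n$ is a map of affine $\QQ_p$-schemes, and equations for its image pull back to equations satisfied by the integral points. So one wants to know $h_n$ explicitly.

The first nonabelian case is $n=2$. As we recall in \S\ref{review}, $\Sel_2$ is the affine space of pairs $(x,y)\in\QQ_p^S\times\QQ_p^S$, and $\Alb_2$ is the Heisenberg group. In these coordinates
\begin{equation}\label{matrix}
h_2(x,y)=
\begin{pmatrix}
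1&\log x&h_{1,3}(x,y)\\
0&1&\log y\\
0&0&1
\end{pmatrix},
\qquad\text{where}\quad
\log x:=\sum_{q\in S}x_q\log q .
\end{equation}
Throughout, $\log$ and $\Li$ are the $p$-adic logarithm and dilogarithm. By construction $h_{1,3}$ is a polynomial in $2|S|$ variables. It was determined by Dan-Cohen and Wewers \cite{DCW1}, and our purpose is to give a simpler proof of their result.

\segment{statements}{}
The result has two parts. The first is Theorem 10.1 of \cite{DCW1}, together with Proposition 10.4 of that paper.

\begin{thmA}
The polynomial $h_{1,3}$ is bilinear:
\[
h_{1,3}(x,y)=\sum_{q,q'\in S}c_{q,q'}\,x_q\,y_{q'},\qquad c_{q,q'}\in\QQ_p .
\]
It satisfies the twisted antisymmetry relation
\[
h_{1,3}(x,y)+h_{1,3}(y,x)=(\log x)(\log y).
\]
\end{thmA}

The second part corresponds to segment 11.1 and Theorem 11.2 of \cite{DCW1}. Let $E=\QQ\otimes\QQ^*$, written additively, and let $[a]\in E$ be the class of $a\in\QQ^*$. We identify $[a]$ with the vector of valuations of $a$, so that $[a]\in\QQ^S$ if $a$ is an $S$-unit. By a \emph{decomposition} of $\xi\in E\otimes E$ we mean an identity
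\[
\xi=\sum_k s_k\bigl([u_k]\otimes[v_k]+[v_k]\otimes[u_k]\bigr)+\sum_j d_j\,[t_j]\otimes[1-t_j]
\]
with $s_k,d_j\in\QQ$. The numbers $u_k,v_k,t_j,1-t_j\in\QQ^*$ are its \emph{entries}.

\begin{thmB}
\textup{(i)} For any primes $q,q'$, an explicit recursion, independent of $p$ and $S$, produces a decomposition of $[q]\otimes[q']$ whose entries involve only primes $\le\max(q,q')$.

\textup{(ii)} If $q,q'\in S$, then every decomposition of $[q]\otimes[q']$ whose entries are $p$-adic units gives
\[
c_{q,q'}=\sum_k s_k(\log u_k)(\log v_k)-\sum_j d_j\Li(t_j).
\]
In particular, if $p$ exceeds all primes of $S$, the recursion computes every coefficient of $h_{1,3}$.
\end{thmB}

\segment{outline}{}
Here is the idea of the proof. The Lie algebra of the depth two fundamental group is $V\oplus\bigwedge^2V$, where $V=\QQ_p(1)^2$. Galois acts on $V$ by scalars, so it commutes with all of $\GL(V)=\GL_2(\QQ_p)$. These automorphisms do not in general come from the curve, but the definition of $h_2$ involves only the group and its Galois action. Hence $h_2$ is equivariant. For the polynomial
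\begin{equation}\label{beta}
\beta(x,y):=h_{1,3}(x,y)-\tfrac12(\log x)(\log y)
\end{equation}
this says that
\[
\beta(ax+by,\;cx+dy)=(ad-bc)\,\beta(x,y).
\]
Diagonal matrices show that $\beta$ is bilinear, and the transposition shows that it is antisymmetric. That is Theorem A (\S\ref{symmetry}). Theorem B then requires only a computation with integers (\S\ref{coefficients}).

\segment{earlier}{}
The original proof of Theorem A passes through the category of mixed Tate motives. It describes the degree two part of the associated Hopf algebra by framed objects, compares this with nonabelian cohomology, and constructs a splitting of its de Rham counterpart \cite[\S\S2--5, 8--10]{DCW1}.

Later work gives a second route, valid in all depths. One identifies the motivic Selmer scheme with a space of $\Gm$-equivariant cocycles on the unipotent motivic Galois group, and $h_n$ with evaluation at a $p$-adic period point. See Dan-Cohen--Wewers \cite{DCW2}, Brown \cite{Bro}, Corwin--Dan-Cohen \cite{CDC} and L\"udtke \cite{Lud}; for the comparison with Kim's construction, see Betts--Kumpitsch--L\"udtke \cite[\S3]{BKL}. Once this theory is in place, bilinearity follows from the coordinates on the space of cocycles, and twisted antisymmetry is a shuffle relation, as noted by Best et al.\ \cite[\S2.3]{BBK}.

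The proof below needs no category of mixed Tate objects, whether motivic or \'etale. It therefore also needs no Tannakian group of such a category, no period point, and no comparison of two Selmer schemes. Its inputs are the facts recalled in \S\ref{review}, which define $h_{1,3}$ and the square of segment \ref{intro}, and on which both earlier routes also rely. In exchange, it does not give the statements about motives themselves that those routes provide, such as \cite[Theorem 11.3]{DCW1}.

Three ideas are borrowed. For a punctured elliptic curve, Kim \cite[\S1]{Kim3} lets \emph{scalars} act on the depth two fundamental group and on its cohomology; this is the closest precedent for our argument. Here scalars would show only that $h_{1,3}$ is a quadratic form. What we add is that all of $\GL_2$ acts, and that this accounts for the whole of Theorem A. Next, the short proof that the Lie algebra splits (Lemma \ref{split}) is due to Best et al.\ \cite[\S2.2]{BBK}. Finally, \S\ref{coefficients} is a variant of Tate's computation of $K_2(\QQ)$ \cite[\S11]{Mil}, as adapted in \cite[\S11]{DCW1}. Our only change there is to sum over all nonzero residues, as in the familiar proof of Fermat's little theorem, instead of following the powers of one residue. This makes the inductive step a closed formula, though not a faster one.

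%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review of Kim's construction in depth two}\label{review}

Nothing in this section is new. Let $T=S\cup\{p\}$, let $G_T$ be the Galois group of the maximal extension of $\QQ$ unramified outside $T\cup\{\infty\}$, and let $G_p$ be the absolute Galois group of $\QQ_p$.

\segment{group}{The fundamental group}
References are \cite[\S\S12, 15]{Del} and, for the crystalline comparison, \cite{Ols}. Let $U$ be the depth two quotient of the $\QQ_p$-prounipotent \'etale fundamental group of $X_{\overline\QQ}$ at the tangential base point $\vec{01}$. The map $t\mapsto(t,1-t)$ from $X$ to $\Gm^2$ identifies its abelianization with $V=\QQ_p(1)^2$. The bracket on its Lie algebra $\uu$ gives an exact sequence of Galois representations
\begin{equation}\label{extension}
0\to{\textstyle\bigwedge^2}V=\QQ_p(2)\to\uu\to V\to0 .
\end{equation}
Since $(X,\vec{01})$ has good reduction everywhere, $\uu$ is unramified outside $p$ and crystalline at $p$.

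Fontaine's functor $\Dcris$ takes $U$ to the depth two de Rham fundamental group $U^\dR=\Alb_2$. The Lie algebra $\uu^\dR=\Dcris(\uu)$ has basis $A,B,[A,B]$, where $A,B$ are the canonical generators dual to $dt/t$ and $dt/(t-1)$. Its Hodge filtration is
\begin{equation}\label{hodge}
F^0=0,\qquad F^{-1}=\QQ_pA\oplus\QQ_pB,\qquad F^{-2}=\uu^\dR .
\end{equation}
We identify $U^\dR$ with the Heisenberg group by
\begin{equation}\label{exp}
\exp\bigl(aA+bB+c[A,B]\bigr)=
\begin{pmatrix}1&a&c+\frac12ab\\0&1&b\\0&0&1\end{pmatrix}.
\end{equation}

\segment{morphism}{The Hodge morphism}
References are \cite{Kim1}, \cite{Kim2} and \cite[Proposition 1.4]{Kim4}. Let $W$ be $U$ or $V$, and let $G$ be $G_T$ or $G_p$. The functor $R\mapsto\HH^1(G,W(R))$ on $\QQ_p$-algebras classifies $G$-equivariant right $W$-torsors, and is an affine scheme $\HH^1(G,W)$. A torsor is \emph{crystalline} if it has a $G_p$-fixed point over $\Bcris$. Crystalline torsors form a closed subscheme $\Hf(G,W)$, and one sets
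\[
\Sel_1=\Hf(G_T,V),\qquad \Sel_2=\Hf(G_T,U).
\]

If $P$ is a crystalline torsor over $\QQ_p$, then $P^\dR=\Spec\Dcris(\mathcal O(P))$ is a $W^\dR$-torsor. It has exactly one point $\gcr$ fixed by Frobenius. As $F^0W^\dR$ is trivial, it also has exactly one point $\gH$ on which the ideal $F^1\mathcal O(P^\dR)$ vanishes. Define $h(P)\in W^\dR(\QQ_p)$ by\footnote{This is the normalization of \cite{BBK}. It gives the formula for $\alpha$ used in \cite{DCW1}. Exchanging $\gcr$ and $\gH$, as in \cite{Kim2}, inverts $h$. That replaces $h_{1,3}$ by $(\log x)(\log y)-h_{1,3}$, which does not affect Theorem A.}
\begin{equation}\label{defh}
\gcr=\gH\cdot h(P).
\end{equation}
This construction is an isomorphism of schemes $\Hf(G_p,W)\to W^\dR$, compatible with the projection $U\to V$. Composing it with restriction to $G_p$ gives $h_1$ for $W=V$, and $h_2$ for $W=U$.

\segment{cohomology}{Abelian Galois cohomology}
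We use three standard facts.
\begin{itemize}
\item[(a)] Kummer theory gives $\Hf(G_T,\QQ_p(1))=\QQ_p\otimes\ZS^*=\QQ_p^S$, and the Bloch--Kato logarithm of a unit is its $p$-adic logarithm \cite[Examples 3.9, 3.10.1]{BK}. So $\Sel_1$ is the affine space $\QQ_p^S\times\QQ_p^S$, and $h_1(x,y)=(\log x,\log y)$.
\item[(b)] $\Hf(G_p,\QQ_p(2))=\HH^1(G_p,\QQ_p(2))$ \cite[Example 3.9]{BK}.
\item[(c)] $\HH^1(G_T,\QQ_p(2))=\HH^2(G_T,\QQ_p(2))=0$. For odd $p$ this is a case of Soul\'e's vanishing theorem \cite{Sou}. For every $p$, the first group vanishes because $\HH^1(\QQ,\ZZ_p(2))$ is finite \cite[Theorem 6.5]{Tat}, and the second then vanishes by the global Euler characteristic formula.
\end{itemize}

\segment{coordinates}{Coordinates}
The projection $\Sel_2\to\Sel_1$ is an isomorphism. The statement of the theorem presupposes this, and we include the reason.

By (c) and the cohomology sequence of a central extension, the map $\HH^1(G_T,U)\to\HH^1(G_T,V)$ is an isomorphism of schemes. So $\Sel_2$ is a closed subscheme of the affine space $\Sel_1$, and it is enough to see that it contains every $\QQ_p$-point. Let $c\colon G_p\to U(\QQ_p)$ be a cocycle whose image in $V$ is crystalline. Since $U^\dR\to V^\dR$ is surjective, segment \ref{morphism} shows that this image lifts to a crystalline cocycle $c'$. Then $c=c'z$ for a cocycle $z$ with values in the centre $\QQ_p(2)$, and $z$ is crystalline by (b). The product of trivializations of $c'$ and $z$ over $\Bcris$ trivializes $c$, as required.

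Together with (a), this gives the shape \eqref{matrix} of $h_2$ and defines the polynomial $h_{1,3}$.

\segment{points}{Integral points}
For $t\in X(\ZS)$, the point $\kappa(t)\in\Sel_2$ is the torsor of paths from $\vec{01}$ to $t$. Its coordinates are the Kummer classes $([t],[1-t])$. The square of segment \ref{intro} commutes \cite{Kim1,Kim2,Ols}, and $\alpha(t)$ is the value at $t$ of the fundamental solution of the $p$-adic KZ equation. The coefficient of the word $AB$ in that solution is $-\Li(t)$; see \cite[Example 3.25]{Fur1} and \cite[Theorem 2.3]{Fur2}. Under \eqref{exp} this coefficient is the corner entry, so
\begin{equation}\label{geometric}
h_{1,3}([t],[1-t])=-\Li(t)\qquad\text{for }t\in X(\ZS).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivariance, bilinearity, and twisted antisymmetry}\label{symmetry}

\begin{lemma}\label{split}
Every $g\in\GL(V)=\GL_2(\QQ_p)$ lifts to a Galois equivariant automorphism $\tilde g$ of $U$ which acts on the centre by $\det g$.
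\end{lemma}

\begin{proof}
As $\uu$ is unramified outside $p$ and crystalline at $p$, the class of the extension \eqref{extension} lies in $\Hf(G_{\{p\}},\QQ_p(1))^2$. By \ref{cohomology}(a) with $S=\emptyset$, this group is $(\QQ_p\otimes\ZZ^*)^2=0$. So $\uu=V\oplus\bigwedge^2V$ as a Galois representation, with bracket $[(v,z),(v',z')]=(0,v\wedge v')$. The map $g\oplus\det g$ preserves the bracket. It commutes with Galois, which acts on each summand by scalars. Let $\tilde g$ be the corresponding automorphism of $U$.
\end{proof}

\begin{proposition}\label{equivariance}
For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(\QQ_p)$ and $x,y\in\QQ_p^S$, the polynomial $\beta$ of \eqref{beta} satisfies
\[
\beta(ax+by,\;cx+dy)=(\det g)\,\beta(x,y).
\]
\end{proposition}

\begin{proof}
Let $P\in\Sel_2(\QQ_p)$ be the torsor with coordinates $(x,y)$. By \eqref{matrix} and \eqref{exp},
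\[
h_2(P)=\exp\bigl((\log x)A+(\log y)B+\beta(x,y)[A,B]\bigr).
\]
Let $P'$ be the same scheme with the same Galois action, but with $U$ acting by
\[
\gamma*u=\gamma\cdot\tilde g^{-1}(u).
\]
Since $\tilde g$ commutes with Galois, $P'$ is an equivariant torsor, and it is crystalline because $P$ is. If $\sigma(\gamma)=\gamma\cdot u_\sigma$, then $\sigma(\gamma)=\gamma*\tilde g(u_\sigma)$. So the cocycle of $P'$ is $\tilde g$ applied to the cocycle of $P$, and $P'$ has coordinates $(ax+by,\,cx+dy)$.

The scheme $P^\dR$ and its points $\gcr,\gH$ are defined by the Galois action alone. They are therefore the same for $P'$ as for $P$. Only the action of $U^\dR$ changes: it is twisted in the same way by $\tilde g^\dR=\Dcris(\tilde g)$. Now \eqref{defh} reads
\[
\gcr=\gH\cdot h_2(P)=\gH*\tilde g^\dR\bigl(h_2(P)\bigr),
\]
so $h_2(P')=\tilde g^\dR(h_2(P))$.

On the Lie algebra, $\tilde g^\dR$ multiplies $[A,B]$ by $\det g$. It respects the Hodge filtration, so by \eqref{hodge} it preserves $\QQ_pA\oplus\QQ_pB$. Hence it multiplies the $[A,B]$-coordinate of every element by $\det g$, which is the assertion.
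\end{proof}

\segment{proofA}{Proof of Theorem A}
Taking $g=\diag(\lambda,\mu)$ gives $\beta(\lambda x,\mu y)=\lambda\mu\,\beta(x,y)$ for all $\lambda,\mu\in\QQ_p^*$. Since $\QQ_p$ is infinite, every monomial of $\beta$ has degree one in $x$ and degree one in $y$. Thus $\beta$ is bilinear, and by \eqref{beta} so is $h_{1,3}$. Taking $g=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ gives $\beta(y,x)=-\beta(x,y)$, which by \eqref{beta} is the twisted antisymmetry relation. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Division with remainder and the coefficients}\label{coefficients}

\begin{lemma}\label{division}
Let $q<\ell$ be primes. For $0<n<\ell$, write $qn=\ell m_n+r_n$ with integers $m_n$ and $0<r_n<\ell$, and put
\[
t_n=\frac{r_n}{qn},\qquad w_n=\frac{m_n}{qn}.
\]
For $n>\ell/q$, the numbers $t_n,w_n$ are nonzero and involve only primes $<\ell$, and $1-t_n=\ell w_n$. Moreover
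\begin{equation}\label{recursion}
[q]\otimes[\ell]=\frac1{\ell-1}\sum_{\ell/q<n<\ell}\Bigl([t_n]\otimes[w_n]-[t_n]\otimes[1-t_n]\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $n>\ell/q$, each of $q,n,r_n,m_n$ is a positive integer less than $\ell$. Dividing $qn=\ell m_n+r_n$ by $qn$ gives $1-t_n=\ell w_n$. So the $n$th term of the sum is $-[t_n]\otimes[\ell]$.

Multiplication by $q$ permutes the nonzero residues modulo $\ell$, so $r_1,\dots,r_{\ell-1}$ is a permutation of $1,\dots,\ell-1$. Hence $t_1\cdots t_{\ell-1}=q^{-(\ell-1)}$. Since $t_n=1$ for $n<\ell/q$, the sum equals $(\ell-1)\,[q]\otimes[\ell]$.
\end{proof}

\segment{proofB}{Proof of Theorem B}
(i) We use induction on $\ell=\max(q,q')$. The tensor $[\ell]\otimes[\ell]$ is half of $[\ell]\otimes[\ell]+[\ell]\otimes[\ell]$, which also settles the case $\ell=2$. For $q<\ell$, apply \eqref{recursion}. Each $[t_n]\otimes[w_n]$ expands into tensors of primes $<\ell$, and these are already decomposed. This decomposes $[q]\otimes[\ell]$, and then also
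\[
[\ell]\otimes[q]=\bigl([q]\otimes[\ell]+[\ell]\otimes[q]\bigr)-[q]\otimes[\ell].
\]
No entry involves a prime greater than $\ell$.

(ii) Let $S'\supset S$ be a finite set of primes not containing $p$. A torsor for $S$ is also a torsor for $S'$, with the same Kummer classes and the same restriction to $G_p$. So the polynomial $h_{1,3}$ for $S'$ restricts to the one for $S$, and we may assume that all entries are $S$-units. The decomposition then holds in the subspace $\QQ^S\otimes\QQ^S$ of $E\otimes E$. By Theorem A, $h_{1,3}$ defines a linear map on this subspace, with
\[
[q]\otimes[q']\mapsto c_{q,q'},\qquad
[u]\otimes[v]+[v]\otimes[u]\mapsto(\log u)(\log v).
\]
By \eqref{geometric} it sends $[t]\otimes[1-t]$ to $-\Li(t)$. Applying it to the decomposition gives the formula. \qed

\segment{smallp}{Remark}
Part (ii) does not require $p$ to be large. For odd $p$ below $\max(q,q')$, an algorithm that finds decompositions with entries prime to $p$ is given in \cite[\S2.3]{BBK}.

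%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}

\segment{example23}{The pair $(2,3)$}
Let $p>3$. The sum \eqref{recursion} has the single term $n=2$, with $t_2=w_2=1/4$. Theorem A gives $h_{1,3}([a],[a])=\frac12(\log a)^2$, so
\[
c_{2,3}=(\log2)^2+\tfrac12\Li(\tfrac14),
\qquad
c_{3,2}=(\log2)(\log3)-c_{2,3}.
\]
As a check, \eqref{geometric} at $t=-2$ gives $c_{2,3}=-\Li(-2)$. The two values agree, because the functional equations of the $p$-adic dilogarithm \cite{Col} give
\[
\tfrac12\Li(\tfrac14)=\Li(\tfrac12)+\Li(-\tfrac12),\qquad
\Li(\tfrac12)=-\tfrac12(\log2)^2=\Li(-\tfrac12)+\Li(-2).
\]

\segment{example25}{The pair $(2,5)$}
Let $p>5$. Now $n=3,4$, with $(t_3,w_3)=(\frac16,\frac16)$ and $(t_4,w_4)=(\frac38,\frac18)$. Since $[\frac38]\otimes[\frac18]=9\,[2]\otimes[2]-3\,[3]\otimes[2]$, we find
\[
4c_{2,5}=\Li(\tfrac16)+\Li(\tfrac38)+\tfrac12(\log6)^2+\tfrac92(\log2)^2-3c_{3,2},
\]
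with $c_{3,2}$ as in segment \ref{example23}.

\end{document}
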